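\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}

\title{\bf A short proof that subcubic graphs have\\ strong list-chromatic index at most $10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a strong edge coloring, two edges get different colors whenever they meet or are joined by an edge. Lu\v{z}ar, M\'a\v{c}ajov\'a, Sot\'ak and \v{S}vecov\'a, and also Tang and Bi, proved that every subcubic graph has such a coloring from any lists of size $10$. Both proofs use the Combinatorial Nullstellensatz, with coefficients found by computer. We give a short proof that uses only greedy coloring and Hall's theorem. We also give a short derivation of the extension to graphs with edge weight at most $6$.
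\end{abstract}

\section{Introduction}

We consider finite simple graphs. For a vertex set $K$, let $N[K]$ consist of $K$ and all neighbors of its vertices. Two distinct edges \emph{see} each other if they have a common end or are joined by an edge; otherwise they form a \emph{free pair}. Suppose each edge $e$ of a graph $G$ has a list $L(e)$ of colors. A \emph{strong $L$-edge-coloring} gives each edge a color from its list so that edges which see each other have different colors. The \emph{strong list-chromatic index} $\chi'_{s,l}(G)$ is the least $k$ such that a strong $L$-edge-coloring exists whenever all lists have size $k$. The \emph{edge weight} of $G$ is the largest value of $d(x)+d(y)$ over its edges $xy$.

Andersen~\cite{And} and Hor\'ak, Qing and Trotter~\cite{HQT} showed that $10$ colors suffice for a subcubic graph when all lists are equal. This is sharp, as $K_{3,3}$ with one edge subdivided shows. Chen, Huang, Yu and Zhou~\cite{CHYZ} extended the bound to edge weight at most $6$. For arbitrary lists, Dai, Wang, Yang and Yu~\cite{DWYY} obtained the bound $11$ for subcubic graphs. They also showed that a minimal counterexample to the bound $10$ has girth at least $6$, by treating six configurations around a $4$-cycle and computing a polynomial coefficient for the $5$-cycle. Starting from that result, Lu\v{z}ar et al.~\cite{LMSS} and Tang and Bi~\cite{TB} proved the bound $10$. Both papers exclude all longer cycles by further machine computations of coefficients. Tang and Bi also deduced the list bound for edge weight at most $6$.

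Here we reprove these two list bounds (Theorem~\ref{main} and Corollary~\ref{weight}) by hand, without assuming any result on strong edge coloring. The main change is that long cycles are never considered. When the girth is at least $6$, we precolor six well-placed edges and finish greedily. Cycles of length $4$ and $5$ are handled with one consequence of Hall's theorem.

Several ingredients are borrowed. Greedy strong edge coloring toward a vertex is used in~\cite{And,Cra,DWYY}, and in~\cite{DWYY} it is combined with a precoloring to get the bound $11$. Precoloring a pair that does not obstruct the greedy order is the idea of Lov\'asz's proof of Brooks' theorem~\cite{Lov}. Choosing a subgraph so as to maximize a component of the rest is a standard way to find non-separating subgraphs; see~\cite{TT}. What we add is the choice of the six edges, and the argument that they can be placed so that the greedy coloring succeeds with $10$ colors.

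\section{Key idea}

Throughout this section $G$ is cubic and every list has exactly $10$ colors. A \emph{partial coloring} colors some edges from their lists so that edges which see each other in $G$ have different colors. For an uncolored edge $e$, let $S(e)$ be the set of colors in $L(e)$ that appear on no edge seen by $e$. We call these colors \emph{available}, and put $s(e)=|S(e)|$.

Every edge seen by $xy$ is incident with a vertex of $(N(x)\cup N(y))\setminus\{x,y\}$. Hence $xy$ sees at most $12$ edges, and at most $9$ if it lies in a triangle. In particular,
\begin{equation}\label{three}
\text{an uncolored edge that sees three uncolored edges has an available color.}
\end{equation}

\begin{Lemma}\label{greedy}
Let $K$ be a vertex set inducing a connected subgraph, and let $v\in K$. A partial coloring in which no edge with an end in $K$ is colored can be extended to all edges with an end in $N[K]$, except the three edges at $v$.
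\end{Lemma}

\begin{proof}
List $K$ as $w_1=v,w_2,\dots,w_m$, so that each vertex after the first has an earlier neighbor. For $j=m,m-1,\dots,1$, color one by one the uncolored edges that have an end adjacent to $w_j$ and no end in $\{w_1,\dots,w_j\}$. Each of them sees the three edges at $w_j$, which are still uncolored, so \eqref{three} applies. Every required edge is reached. This is clear if it has no end in $K$. Otherwise its earliest end in $K$ is not $v$, and so is adjacent to an earlier vertex.
\end{proof}

If $G$ is connected, we may take $K=V(G)$ and color everything except the three edges at $v$. To color these as well, it is enough to save one color for the first, two for the second and three for the last. Each saving will come from a free pair.

\begin{Lemma}\label{save}
Let $\{e,f\}$ be an uncolored free pair, and let $T_1,\dots,T_m$ be sets of $10$ colors. If $s(e)s(f)>25m$, then there are $\alpha\in S(e)$ and $\beta\in S(f)$ such that $|\{\alpha,\beta\}\cap T_i|\le 1$ for all $i$.
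\end{Lemma}

\begin{proof}
If $S(e)$ and $S(f)$ meet, take $\alpha=\beta$. If they are disjoint, then each $T_i$ rules out $|S(e)\cap T_i|\cdot|S(f)\cap T_i|\le 25$ of the $s(e)s(f)$ choices.
\end{proof}

The danger is that precolored edges cut off part of the graph from the greedy procedure. Claim~\ref{near} below shows that, if they are suitably placed, the part cut off is harmless.

\section{Known results}

We quote two classical theorems. The second is needed only for Corollary~\ref{weight}.

\begin{Theorem}[Hall~\cite{Hall}]\label{hall}
A finite family of sets has a system of distinct representatives if, for every $k$, any $k$ of the sets have at least $k$ elements in their union.
\end{Theorem}

\begin{Theorem}[Vizing~\cite{Viz}; Erd\H{o}s, Rubin and Taylor~\cite{ERT}]\label{brooks}
A connected graph with maximum degree $\Delta\ge3$, other than $K_{\Delta+1}$, has a proper vertex coloring from any lists of size $\Delta$.
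\end{Theorem}

The next lemma adapts the argument of~\cite{ERT} for the choosability of $K_{2,\dots,2}$. Similar reasoning is applied to $4$-cycles, case by case, in~\cite{DWYY}.

\begin{Lemma}\label{pairs}
Suppose that the set $U$ of uncolored edges of a partial coloring is partitioned into $p$ free pairs and single edges $g_1,\dots,g_q$, where
\begin{itemize}
\item[\rm(i)] each of the pairs $\{e,f\}$ satisfies $s(e),s(f)\ge p$ and $s(e)+s(f)\ge|U|$;
\item[\rm(ii)] $s(g_j)\ge p+j$ for $1\le j\le q$.
\end{itemize}
Then the coloring extends to $U$.
\end{Lemma}

\begin{proof}
We use induction on $p$. If the two edges of one of the pairs have a common available color, give it to both. Every other edge loses at most one color, so the hypotheses hold with $p-1$ pairs.

Otherwise we verify Hall's condition for the sets $S(e)$. Let $\emptyset\ne X\subseteq U$. If $X$ contains one of the pairs, that pair alone has at least $|U|$ available colors. If not, let $j$ be the largest index with $g_j\in X$, or $0$ if there is none. Then $|X|\le p+j$, and some edge of $X$ has at least $p+j$ available colors.
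\end{proof}

We can now state the results to be proved.

\begin{Theorem}[\cite{LMSS,TB}]\label{main}
Every subcubic graph $G$ satisfies $\chi'_{s,l}(G)\le10$.
\end{Theorem}

\begin{Corollary}[\cite{TB}]\label{weight}
Every graph $G$ with edge weight at most $6$ satisfies $\chi'_{s,l}(G)\le10$.
\end{Corollary}

\section{The proof of Theorem \ref{main}}

Every subcubic graph is a subgraph of a cubic graph: take two copies, join each vertex of degree less than $3$ to its twin, and repeat. It therefore suffices to treat connected cubic graphs. Suppose that $G$ is such a graph, that all lists have size $10$, and that $G$ has no strong $L$-edge-coloring.

\begin{Claim}
$G$ has no triangle.
\end{Claim}

\begin{proof}
Suppose $v$ lies on a triangle. By Lemma~\ref{greedy}, color all edges other than those of the triangle and the third edge at $v$. This third edge sees the three edges of the triangle, so it can be colored by \eqref{three}. The edges of the triangle can then be colored, since each sees at most $9$ edges.
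\end{proof}

The next two claims share their notation. Let $C=v_1\cdots v_nv_1$ be a cycle with $n\in\{4,5\}$, indices being taken modulo $n$. As $G$ has no triangle, $C$ is induced. Let $u_i$ be the neighbor of $v_i$ outside $C$, and put $e_i=v_iv_{i+1}$ and $f_i=v_iu_i$. Then $u_i\ne u_{i+1}$, so no three of the $u_i$ coincide. Let $d_i$ be the number of neighbors of $u_i$ outside $C$. Thus $d_i=1$ if $u_i=u_j$ for some $j\ne i$, and $d_i=2$ otherwise. The edges $f_i$ and $f_{i+2}$ see each other only if $u_i$ and $u_{i+2}$ are equal or adjacent.

By Lemma~\ref{greedy}, we can color exactly the edges with no end on $C$. A colored edge seen by $e_i$ is incident with $u_i$ or $u_{i+1}$. A colored edge seen by $f_i$ is incident with one of the $d_i$ neighbors of $u_i$ outside $C$. Hence
\begin{equation}\label{bounds}
s(e_i)\ge10-d_i-d_{i+1}\ge6,\qquad s(f_i)\ge10-3d_i\ge4.
\end{equation}
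The bound for $e_i$ improves by one if $u_iu_{i+1}\in E(G)$, because that edge was counted twice. The bound for $f_i$ improves by one if $u_i$ is adjacent to some $u_j$, because the uncolored edge $f_j$ was counted.

\begin{Claim}\label{five}
$G$ has no $5$-cycle.
\end{Claim}

\begin{proof}
Let $n=5$ and $Q_i=\{f_i,e_{i+2}\}$. The sets $Q_1,\dots,Q_5$ partition the ten uncolored edges, and $Q_i$ is a free pair whenever $d_i=2$.

Suppose first that the $u_i$ are not all distinct. Up to rotation, either $u_1=u_3$ is the only coincidence, or $u_1=u_3$ and $u_2=u_4$. Then Lemma~\ref{pairs} applies directly, as the table shows. The last column comes from \eqref{bounds} and its improvement, and so does condition (i).
\begin{center}
\small
\begin{tabular}{l|l|l|l}
case & free pairs & $g_1,\dots,g_q$ & $s(g_j)$ at least\\ \hline
only $u_1=u_3$ & $Q_2,Q_4,Q_5$ & $f_1,f_3,e_3,e_5$ & $7,7,7,7$\\
both, $u_1u_2\notin E(G)$ & $Q_5,\{f_1,f_4\}$ & $f_2,f_3,e_4,e_5,e_1,e_3$ & $7,7,7,7,8,8$\\
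both, $u_1u_2\in E(G)$ & $Q_5$ & $f_1,f_2,f_3,f_4,e_4,e_5,e_1,e_3$ & $7,7,7,7,7,7,9,9$
\end{tabular}
\end{center}

Now let the $u_i$ be distinct, so that all the $Q_i$ are free pairs. Use the first of the following that applies.

(a) \emph{For some $i$, the sets $S(f_i)$ and $S(f_{i+2})$ both have size $4$ and share a color.} Say $i=1$. Since $s(f_1)=4$, the vertices $u_1$ and $u_3$ are not adjacent, so we can give the shared color to both $f_1$ and $f_3$. Each remaining $e_j$ still has at least $5$ available colors, and each remaining $f_j$ at least $3$. Apply Lemma~\ref{pairs} with the pairs $Q_2,Q_4,Q_5$ and the single edges $e_3,e_5$.

(b) \emph{The two edges of some $Q_i$ share an available color.} Say $i=2$, and give that color to both. The same bounds $5$ and $3$ hold. As (a) does not apply, $f_j$ still has at least $4$ available colors for some $j\in\{1,3\}$. Apply Lemma~\ref{pairs} with $g_1=f_j$, $g_2=e_{j+2}$ and the three pairs other than $Q_2$ and $Q_j$.

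(c) \emph{Otherwise,} Hall's condition holds. A set of edges containing some $Q_i$ has at least $10$ available colors. Any other set has at most five edges. By \eqref{bounds}, it can violate the condition only if it consists of $f_1,\dots,f_5$ and these all have the same four available colors, which is excluded by (a).

In every case the coloring extends to $G$, a contradiction.
\end{proof}

\begin{Claim}
$G$ has no $4$-cycle.
\end{Claim}

\begin{proof}
Let $n=4$, and let $t$ be the number of $i\in\{1,2\}$ with $u_i=u_{i+2}$. If $u_i\ne u_{i+2}$, then $\{f_i,f_{i+2}\}$ is a free pair, since an edge $u_iu_{i+2}$ would close a $5$-cycle. Take these $p=2-t$ pairs. As single edges take the other $2t$ edges $f_i$, followed by $e_1,\dots,e_4$. By \eqref{bounds}, $s(f_i)\ge4\ge p+2t$ and $s(e_i)\ge6+t=p+2t+4$ for all $i$. So Lemma~\ref{pairs} extends the coloring to $G$, a contradiction.
\end{proof}

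Thus $G$ has girth at least $6$. A \emph{frame} with \emph{root} $v$ consists of a vertex $v$, two of its neighbors $a$ and $b$, the other neighbors $a_1,a_2$ of $a$ and $b_1,b_2$ of $b$, and a neighbor $r_i\ne a$ of $a_i$ for $i=1,2$ (see Figure~\ref{fig}). By the girth, these nine vertices are distinct. Put
\[
Z=\{a,b,a_1,a_2,b_1,b_2,r_1,r_2\},
\]
and let $K$ be the vertex set of the component of $G-Z$ containing $v$. \emph{Choose the frame so that $|K|$ is as large as possible.}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
 z/.style={circle,fill,inner sep=1.8pt},
 k/.style={circle,draw,inner sep=1.8pt}]
\node[k,label=above left:$v$] (v) at (0,0) {};
\node[k,label=right:$c$] (c) at (0,0.9) {};
\node[z,label=above left:$a$] (a) at (-1.8,-0.7) {};
\node[z,label=above right:$b$] (b) at (1.8,-0.7) {};
\node[z,label=left:$a_1$] (a1) at (-2.6,-1.7) {};
\node[z,label=right:$a_2$] (a2) at (-1,-1.7) {};
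\node[z,label=below:$b_1$] (b1) at (1,-1.7) {};
\node[z,label=below:$b_2$] (b2) at (2.6,-1.7) {};
\node[z,label=left:$r_1$] (r1) at (-2.6,-2.8) {};
\node[z,label=right:$r_2$] (r2) at (-1,-2.8) {};
\draw (c)--(v)--(a) (v)--(b);
\draw[very thick] (a)--node[left]{\small 1}(a1) (b)--node[left]{\small 1}(b1)
 (a)--node[right]{\small 2}(a2) (b)--node[right]{\small 2}(b2)
 (a1)--node[left]{\small 3}(r1) (a2)--node[right]{\small 3}(r2);
\end{tikzpicture}
\caption{A frame, with the third neighbor $c$ of $v$. The black vertices form $Z$, and the edges marked $j$ form the pair $P_j$.}
\label{fig}
\end{figure}

\begin{Claim}\label{near}
Every vertex of $G$ is within distance $2$ of $K$.
\end{Claim}

\begin{proof}
Otherwise some vertex $w$ is at distance exactly $3$ from $K$. Let $wxyz$ be a path with $z\in K$. We shall find a better frame with root $w$.

Call a vertex outside $K$ \emph{blocked} if it has at least two neighbors in $K$. A blocked vertex lies in $Z$. It is none of $a,b,a_1,a_2$, as each of these has two neighbors in $Z$. So it is one of $b_1,b_2,r_1,r_2$, and its only neighbor outside $K$ is $b$, $a_1$ or $a_2$.

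The neighbors of $w$ lie outside $N[K]$, so $b$ is not among them. Neither are both $a_1$ and $a_2$, whose only common neighbor is $a\in N[K]$. Hence we can name the two neighbors of $w$ other than $x$ as $a'$ and $b'$, in such a way that $a'$ has no blocked neighbor. Each of the two neighbors $a_1',a_2'$ of $a'$ other than $w$ then has a neighbor $r_i'\ne a'$ outside $K$.

This defines a frame with root $w$; let $Z'$ be its set of eight non-root vertices. The set $Z'$ avoids $K$, because $r_1',r_2'\notin K$ and its other vertices are within distance $2$ of $w$. It also avoids $w,x,y$, because $G$ has no cycle of length at most $5$. So the component of $G-Z'$ containing $w$ includes $K\cup\{w,x,y\}$, contrary to the choice of the frame.
\end{proof}

Let $c$ be the third neighbor of $v$. Starting with no edge colored, we color $G$ in four steps.

\medskip
\noindent\textbf{Step 1: three pairs.} By the girth,
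\[
P_1=\{aa_1,bb_1\},\qquad P_2=\{aa_2,bb_2\},\qquad P_3=\{a_1r_1,a_2r_2\}
\]
are free pairs. Color them in this order by Lemma~\ref{save}, with $T_1=L(va)$, $T_2=L(vb)$, $T_3=L(vc)$ and with $m=3,2,1$ respectively. The lemma applies because each edge of $P_j$ has at least $12-2j$ available colors when its turn comes, and
\[
10^2>25\cdot3,\qquad 8^2>25\cdot2,\qquad 6^2>25\cdot1.
\]

\noindent\textbf{Step 2: the other edges inside $Z$.} By the girth, each of these has the form $r_ib_j$. So $G[Z]$ has at most $10$ edges in all, and they can be colored greedily.

\medskip
\noindent\textbf{Step 3: all remaining edges except those at $v$.} First color, one by one, the uncolored edges $xy$ with no end in $N[K]$. After Step 2, such an edge has an end outside $Z$, say $x$. By Claim~\ref{near}, $x$ and $y$ have neighbors $x'$ and $y'$ in $N[K]\setminus K$, and $x'\ne y'$ as there is no triangle. Then $xy$ sees three distinct edges: $xx'$, an edge from $x'$ to $K$, and an edge from $y'$ to $K$. Each of these has an end in $N[K]$ and an end outside $Z$, so it is still uncolored. Hence $xy$ can be colored by \eqref{three}.

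No edge with an end in $K$ has been colored so far. Lemma~\ref{greedy} therefore colors everything else except $va$, $vb$ and $vc$.

\medskip
\noindent\textbf{Step 4: the edges at $v$.} Color $vc$, $vb$, $va$ in this order. At their turns they see at most $10$, $11$ and $12$ colored edges, respectively. Among these, $vc$ sees both edges of $P_1$, the edge $vb$ sees those of $P_1$ and $P_2$, and $va$ sees those of $P_1$, $P_2$ and $P_3$. By Step 1, each of these pairs removes at most one color from the list of the edge in question. So each of the three edges loses at most $10-1=11-2=12-3=9$ colors, and can be colored.

\medskip
We have obtained a strong $L$-edge-coloring of $G$. This contradiction proves Theorem~\ref{main}. \qed

\section{The proof of Corollary \ref{weight}}

We may assume that $G$ is connected and, by Theorem~\ref{main}, that it has a vertex of degree at least $4$. An edge $xy$ sees at most $h(d(x))+h(d(y))$ edges, where $h(d)=(d-1)(6-d)$ takes the values $0,4,6,6,4$ for $d=1,\dots,5$. So $xy$ sees at most $10$ edges unless $d(x)=d(y)=3$.

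Suppose that some edge $g$, incident with a vertex $v$ of degree at least $4$, sees at most $9$ edges. Color the edges greedily in order of nonincreasing distance from $v$, with $g$ last. When an edge $xy$ not incident with $v$ is reached, one of its ends has a neighbor $z$, closer to $v$ than both ends, whose edges are all uncolored. If $d(x)=d(y)=3$, the colored edges seen by $xy$ are incident with at most three other vertices, each of degree at most $3$. Every other edge except $g$ sees at most $10$ edges, one of which is uncolored at its turn. Thus no edge sees more than $9$ colored edges at its turn, and the coloring succeeds.

Otherwise every edge at a vertex of degree at least $4$ sees exactly $10$ edges. Its ends then have degrees $4$ and $2$, and the other neighbor of the end of degree $2$ also has degree $4$. By connectivity, every edge of $G$ joins vertices of degrees $4$ and $2$. Consider the graph on $E(G)$ in which two edges are adjacent when they see each other. It is connected and $10$-regular, and it is not $K_{11}$ because $|E(G)|$ is divisible by $4$. Theorem~\ref{brooks} completes the proof. \qed

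\end{document}
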